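# Deforming spectral triples along Galois objects of locally compact quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Sadeleer deformed a compact spectral triple, carrying an algebraic action of a compact quantum group, along a unitary fiber functor. We extend the construction to non-unital spectral triples, non-algebraic actions and arbitrary Galois objects of arbitrary locally compact quantum groups. We give a necessary and sufficient condition for the result to be a spectral triple. The condition holds whenever the deformed quantum group is regular, and it can fail for a classical Lie group. We also show that the deformation preserves Kaad's matrix spectral metric spaces but not spectral metric spaces. The same counterexample answers Kaad's question on external products in the negative.

## 1. Introduction

### 1.1 Terminology

We write $[S]$ for the closed linear span of $S$, and $\mathcal K(H)$ for the compact operators on $H$.

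Let $D$ be a selfadjoint operator on $H$. An operator $a\in B(H)$ is *Lipschitz* if it preserves $\operatorname{dom}D$ and $L(a):=\|[D,a]\|<\infty$. A *spectral triple* $(\mathcal A,H,D)$ consists of a nondegenerate $*$-algebra $\mathcal A$ of Lipschitz operators such that $a(D+i)^{-1}$ is compact for all $a\in\mathcal A$. It is *compact* if $1\in\mathcal A$.

The norm closure of $\mathcal A$ is denoted by $A$, and $\operatorname{Lip}A$ is the algebra of Lipschitz elements of $A$. We put $P_\Lambda=1_{[-\Lambda,\Lambda]}(D)$. Amplifications to matrices are denoted by the same symbols.

Let $G$ be a locally compact quantum group [KV]. Let $U\in B(H)\bar\otimes L^\infty(G)$ be a unitary representation commuting with $D\otimes1$, and put $\alpha(x)=U(x\otimes1)U^*$. We call $U$

* a *measurable action* on the triple if $\alpha(\mathcal A)\subset\mathcal A''\bar\otimes L^\infty(G)$;
* a *topological action* if $(\mathrm{id}\otimes\omega)\alpha(A)\subset A$ for all normal functionals $\omega$;
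* a *continuous action* if $[\alpha(A)(1\otimes C_0(G))]=A\otimes C_0(G)$;
* an *algebraic action* if $G$ is compact and $\alpha(\mathcal A)\subset\mathcal A\odot\mathcal O(G)$.

Each condition implies the one before it. The orientation-preserving isometric actions of [BG] are measurable.

We call a unitary representation $U$ *tame* if every map $(\mathrm{id}\otimes\omega)\alpha$ preserves $\mathcal K(H)$. Regularity of $G$ in the sense of Baaj and Skandalis means that its regular representation is tame (see §4).

### 1.2 Previous results

Connes and Landi [CL] deformed spin manifolds along torus actions. Gayral, Iochum and Várilly [GIV] treated noncompact manifolds with actions of $\mathbb R^d$. Goswami and Joardar [GJ] deformed compact spectral triples by dual cocycles of compact quantum groups. The main theorem of De Sadeleer [DS] allows any unitary fiber functor. It requires a compact triple, a compact quantum group and an algebraic action.

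In the locally compact setting, De Commer [DC1, DC2] developed the theory of Galois objects, and Neshveyev and Tuset [NT] deformed C\*-algebras by dual cocycles. For two monoidally equivalent quantum groups that are **both regular**, Baaj and Crespo [BC] proved equivalences between their categories of C\*-actions and between their Kasparov categories. They also showed that the associated quantum groupoid is regular exactly when both quantum groups are. These results concern C\*-algebras and Kasparov classes rather than unbounded operators and their metrics.

A compact triple is a *spectral metric space* if Connes' distance metrizes the weak\* topology on its states. Li [Li] proved this property for Connes–Landi deformations. Kaad [K] introduced the stronger notion of a *matrix* spectral metric space, recalled in §6. He asked whether the external product of two spectral metric spaces is always a spectral metric space. Austad and Kyed [AK] recently showed that his matrix notion is strictly stronger.

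### 1.3 New results

Fix a locally compact quantum group $G_1$ and a left Galois object $\gamma:M\to L^\infty(G_1)\bar\otimes M$. Let $G_2$ be the reflected, or deformed, quantum group. Let $U$ be a measurable action of $G_1$ on a spectral triple $(\mathcal A_1,H_1,D_1)$. In §§2–3 we construct data $(\mathcal A_2,H_2,D_2)$ and a unitary representation $\tilde U$ of $G_2$ on $H_2$.

**Theorem A.**

1. The operator $D_2$ is selfadjoint, commutes with $\tilde U$, and has the same spectrum as $D_1$. The algebra $\mathcal A_2$ is a nondegenerate $*$-algebra of Lipschitz operators, stable under the slices of $\operatorname{Ad}\tilde U$. Moreover
$$\mathcal A_2''\cong\{z\in\mathcal A_1''\bar\otimes M:(\alpha\otimes\mathrm{id})z=(\mathrm{id}\otimes\gamma)z\}.$$
2. The following are equivalent:
   * (a) $(\mathcal A_2,H_2,D_2)$ is a spectral triple;
   * (b) $\tilde U$ is tame;
   * (c) $\tilde U$ is a topological action on some spectral triple $(\mathcal B,H_2,D')$.
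3. Under the hypotheses of [DS], the construction is the one given there.

By (c), when our construction fails, no other choice of algebra or Dirac operator gives a topological action with this representation. By (b), success does not depend on $\mathcal A_1$ or $D_1$.

**Theorem B.**

1. If $G_2$ is regular, then the conditions of Theorem A(2) always hold, whether or not $G_1$ is regular. If $U$ contains the regular representation of $G_1$, then they hold only if $G_2$ is regular.
2. Suppose that $U$ is a continuous action. Then deforming back along the inverse Galois object returns $H_1$, $D_1$, $U$ and the C\*-algebra $A_1$, with no regularity assumption. If $G_2$ is regular, then $\tilde U$ is a continuous action.

For cocycles, and for two regular quantum groups, the C\*-algebraic assertions of Theorem B overlap with [NT] and [BC].

Say that a $*$-algebra $\mathcal X$ of Lipschitz operators has the *truncation property* if for every $\varepsilon>0$ there are $C,\Lambda>0$ such that
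$$\|x\|\le\varepsilon L(x)+C\|P_\Lambda xP_\Lambda\|\qquad(n\ge1,\ x\in M_n(\mathcal X)).\tag{T}$$
The name refers to the spectral truncations of [CvS].

**Theorem C.** Suppose that the deformation is a spectral triple. Assume either that $U$ is continuous and $\mathcal X_i=\operatorname{Lip}A_i$, or that the hypotheses of [DS] hold and $\mathcal X_i=\mathcal A_i$.

1. Inequality (T) holds for $\mathcal X_1$ if and only if it holds for $\mathcal X_2$ with the same constants. If $\mathcal X_1$ has the truncation property, then the bounded-Lipschitz distance
$$d(\phi,\psi)=\sup\{|\phi(x)-\psi(x)|:x\in\mathcal X_2,\ \|x\|\le1,\ L(x)\le1\}$$
metrizes the weak\* topology on the states of $A_2$.
2. If $G_1$, $G_2$ and the original triple are compact, then $(\mathcal X_1,H_1,D_1)$ is a matrix spectral metric space if and only if $(\mathcal X_2,H_2,D_2)$ is one.

The word "matrix" cannot be dropped.

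**Theorem D.** There is a spectral metric space with an algebraic action of a compact abelian group such that:

1. one of its cocycle deformations is not a spectral metric space;
2. its external product with itself is not a spectral metric space.

Theorem A strictly extends the main theorem of [DS]. We do not treat the second theme of that paper, quantum isometry groups.

## 2. Galois objects and representations

### 2.1 Results we use

A Galois object determines a *co-linking quantum groupoid* ([DC2]; see also [BC, §2]). This consists of von Neumann algebras $M^{ij}$, for $i,j\in\{1,2\}$, in standard form on Hilbert spaces $E^{ij}$, together with injective normal unital $*$-homomorphisms
$$\Delta_k:M^{ij}\to M^{ik}\bar\otimes M^{kj}.$$
Here $M^{ii}=L^\infty(G_i)$ and $(M^{12},\Delta_1)=(M,\gamma)$. The inverse Galois object is $M^{21}$. Superscripts will be groupoid indices, and multiple subscripts will be tensor legs.

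We use the following properties, which also hold with $1$ and $2$ exchanged.

* **(G1)** $(\Delta_k\otimes\mathrm{id})\Delta_l=(\mathrm{id}\otimes\Delta_l)\Delta_k$.
* **(G2)** If $m\in M^{12}$ and $\Delta_1(m)=1\otimes m$, then $m$ is a scalar.
* **(G3)** There are unitaries $V^{kj}\in B(E^{1j},E^{1k})\bar\otimes M^{kj}$ such that
$$(\mathrm{id}\otimes\Delta_l)V^{kj}=V^{kl}_{12}V^{lj}_{13},\qquad \Delta_k(m)=V^{kj}(m\otimes1)V^{kj*}\quad(m\in M^{1j}).$$
The unitary $V^{11}$ is the right regular representation of $G_1$.

We also use three facts about a single locally compact quantum group $G$. The tensor product of representations is $Y\otimes U=Y_{13}U_{23}$.

* **(F1)** The left and right regular representations are equivalent [KV]. If $V$ is either one, then $V\otimes U$ is equivalent to a multiple of $V$. This is Fell absorption: the formula $\Delta(m)=W^*(1\otimes m)W$ gives $W_{23}U_{12}=U_{13}W_{23}U_{13}^*$.
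* **(F2)** [V, Theorem 2.7] For an action $\alpha$ of $G$ on a von Neumann algebra $N$,
$$\alpha(N)=\{z\in N\bar\otimes L^\infty(G):(\alpha\otimes\mathrm{id})z=(\mathrm{id}\otimes\Delta)z\}.$$
* **(F3)** [NT, Proposition 1.1], after [BSV]. Let $G$ be regular and act on $N$ by $\alpha$. Let $B\subset N$ be a C\*-subalgebra, and let $B_\alpha$ be the closed span of the normal slices $(\mathrm{id}\otimes\omega)\alpha(B)$. If $B_\alpha\subset B$, then $B_\alpha$ is a C\*-algebra on which $\alpha$ is continuous.

The sources state (F2) and (F3) for left actions. Our versions follow by passing to the opposite quantum group.

### 2.2 Transport of representations

A *family* consists of Hilbert spaces $H_1,H_2$ and unitaries $U^{ij}\in B(H_j,H_i)\bar\otimes M^{ij}$ satisfying
$$(\mathrm{id}\otimes\Delta_k)U^{ij}=U^{ik}_{12}U^{kj}_{13}.\tag{2.1}$$
The next proposition is De Commer's equivalence of representation categories. We prove it in the form we need.

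**Proposition 2.1.** Every unitary representation $U$ of $G_1$ is the corner $U^{11}$ of a family. Given two families and an intertwiner $T_1$ from $U^{11}$ to $U'^{11}$, there is a unique operator $T_2$ such that
$$(T_i\otimes1)U^{ij}=U'^{ij}(T_j\otimes1)\quad\text{for all }i,j.$$

*Proof.* Put
$$H_2=\{\xi\in B(\mathbb C,H_1)\bar\otimes M^{12}:(\mathrm{id}\otimes\Delta_1)\xi=U_{12}\xi_{13}\}.$$
By (G2), $\xi^*\eta$ is a scalar for $\xi,\eta\in H_2$. This inner product makes $H_2$ a Hilbert space. The formula $X(\xi\otimes v)=\xi v$ defines an isometry $X\in B(H_2,H_1)\bar\otimes M^{12}$ with
$$(\mathrm{id}\otimes\Delta_1)X=U_{12}X_{13}.\tag{2.2}$$

We show that $X$ is onto. Call a unitary solution of (2.2), with any Hilbert space in place of $H_2$, a *trivialization* of $U$. By (G3), $V^{12}$ trivializes $V^{11}$. By (F1), $V^{11}\otimes U$ therefore has a trivialization
$$Y\in B(F,E^{11}\otimes H_1)\bar\otimes M^{12}.$$
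The unitary $Z=(V^{12}_{13})^*Y$ satisfies
$$(\mathrm{id}\otimes\Delta_1)Z=(V^{11}_{13}V^{12}_{14})^*\,V^{11}_{13}U_{23}Y_{124}=U_{23}Z_{124}.$$
Fix a unit vector $e\in E^{12}$. The operators $(e^*\otimes1\otimes1)Z(f\otimes1)$, for $f\in F$, belong to $H_2$. Their ranges are total in $H_1\otimes E^{12}$ because $Z$ is onto. Hence $X$ is unitary.

Set $U^{11}=U$ and $U^{12}=X$. By (G1), the unitary $X_{12}^*(\mathrm{id}\otimes\Delta_2)(U^{1j})$ is $\Delta_1$-invariant in its middle leg. Applying (G2) to its slices shows that it equals $U^{2j}_{13}$ for some unitary $U^{2j}$. This gives (2.1) for $i=1$. Applying (G1) to $U^{1j}$ now gives
$$X_{12}\big((\mathrm{id}\otimes\Delta_k)U^{2j}\big)_{134}=X_{12}U^{2k}_{13}U^{kj}_{14},$$
which is (2.1) for $i=2$.

Given $T_1$, the operator $U'^{12*}(T_1\otimes1)U^{12}$ is $\Delta_1$-invariant. It therefore equals $T_2\otimes1$ for a unique $T_2$. This proves the intertwining relations for $i=1$. Apply $\mathrm{id}\otimes\Delta_2$ to them and cancel $U'^{12}_{12}$ to obtain the relations for $i=2$. ∎

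Put $\tilde U=U^{22}$. By the proposition, the family is unique up to a unitary on $H_2$. Direct sums of families are families, and so are tensor products $U^{ij}_{13}U'^{ij}_{23}$. Hence $U\mapsto\tilde U$ respects equivalence, direct sums and tensor products. By symmetry, every unitary representation of $G_2$ is of the form $\tilde U$.

## 3. The construction

The map $T_1\mapsto T_2$ is an injective normal unital $*$-homomorphism on the self-intertwiners of $U$. Apply it to the spectral measure of $D_1$. We obtain a selfadjoint operator $D_2$ with the same spectrum as $D_1$, and
$$U^{ij}(D_j\otimes1)U^{ij*}=D_i\otimes1.\tag{3.1}$$

For $x\in B(H_j)$ and $\omega\in M^{ij}_*$, put
$$\delta^{ij}(x)=U^{ij}(x\otimes1)U^{ij*},\qquad Q^{ij}_\omega(x)=(\mathrm{id}\otimes\omega)\delta^{ij}(x)\in B(H_i).$$
The use of such slice maps follows [BSV, NT, BC]. For a set $S$, write $Q^{ij}S$ for the set of all $Q^{ij}_\omega(x)$ with $x\in S$.

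Put $\omega*\nu=(\omega\otimes\nu)\Delta_k$. By (2.1),
$$(\delta^{ik}\otimes\mathrm{id})\delta^{kj}=(\mathrm{id}\otimes\Delta_k)\delta^{ij},\qquad Q^{ik}_\omega Q^{kj}_\nu=Q^{ij}_{\omega*\nu}.\tag{3.2}$$
Since $\Delta_k$ is injective, the Hahn–Banach theorem shows that the functionals $\omega*\nu$ span a norm-dense subspace of $M^{ij}_*$. Hence
$$Q^{ik}Q^{kj}S\subset Q^{ij}S\subset[Q^{ik}Q^{kj}S].\tag{3.3}$$

Write $v_\xi$ for the operator $\zeta\mapsto\zeta\otimes\xi$. Every normal functional on $M^{ij}$ is a vector functional, so $Q^{ij}_\omega(x)=v_\xi^*\delta^{ij}(x)v_\eta$ for suitable $\xi,\eta\in E^{ij}$. Both $v_\eta$ and $v_\xi^*$ intertwine $D_i$ and $D_i\otimes1$. By (3.1), $Q^{ij}_\omega$ therefore sends Lipschitz operators to Lipschitz operators. For Lipschitz $a$, arbitrary $x$ and bounded Borel functions $f,g$, we have
$$[D_i,Q^{ij}_\omega(a)]=Q^{ij}_\omega([D_j,a]),\qquad Q^{ij}_\omega\big(f(D_j)xg(D_j)\big)=f(D_i)Q^{ij}_\omega(x)g(D_i).\tag{3.4}$$

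**Definition.** $\mathcal A_2$ is the smallest $*$-subalgebra of $B(H_2)$ that contains $Q^{21}\mathcal A_1$ and is stable under every $Q^{22}_\omega$.

*Proof of Theorem A(1).* The Lipschitz operators on $H_2$ form a $*$-algebra with both of these properties, so they contain $\mathcal A_2$. If $(e_s)$ is an approximate unit of $A_1$ and $\omega$ is a normal state, then the elements $Q^{21}_\omega(e_s)\in A_2$ converge weakly to $1$. So $\mathcal A_2$ is nondegenerate.

Put $N_1=\mathcal A_1''$ and
$$N_2=\{x\in B(H_2):\delta^{12}(x)\in N_1\bar\otimes M^{12}\}=\{x:Q^{12}\{x\}\subset N_1\}.$$
The second equality is the slice map theorem for von Neumann algebras.

By (3.2), $\delta^{12}$ embeds $N_2$ in the cotensor product displayed in Theorem A(1). Conversely, if $z$ belongs to that cotensor product, then $U^{12*}zU^{12}$ is $\Delta_1$-invariant. It thus equals $x\otimes1$ for some $x$, and $z=\delta^{12}(x)$. It remains to show that $N_2=\mathcal A_2''$.

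We have $Q^{11}N_1\subset N_1$. By (3.3), $N_2$ contains $Q^{21}N_1$ and $Q^{22}N_2$. Hence $\mathcal A_2''\subset N_2$. By (3.3) and normality,
$$Q^{22}N_2\subset[Q^{21}Q^{12}N_2]\subset[Q^{21}N_1]\subset\mathcal A_2''.$$
Thus $\delta^{22}(N_2)\subset\mathcal A_2''\bar\otimes M^{22}$. In particular $\delta^{22}$ is an action on $\mathcal A_2''$, and (F2) gives $\delta^{22}(N_2)\subset\delta^{22}(\mathcal A_2'')$. So $N_2=\mathcal A_2''$. ∎

*Proof of Theorem A(3).* Let $\mathcal B$ and $\tilde{\mathcal B}$ be the algebraic bi-Galois objects of a monoidal equivalence $\varphi$ and of its inverse [BRV]. Their von Neumann completions are $M^{12}$ and $M^{21}$.

In the notation of [DS], the family of an irreducible representation $U^x$ is $(U^x,X^x,Z^{\varphi(x)},U^{\varphi(x)})$. Let $\Omega\in L^2(\mathcal B)$ be the cyclic vector. Then $\xi\mapsto U^{12}(\xi\otimes\Omega)$ is the direct sum of the unitaries $f_x$ of [DS, §2.2]. It identifies $H_2$, $D_2$ and $\tilde U$ with the objects constructed there. Under this identification, the algebraic cotensor product of $\mathcal A_1$ and $\mathcal B$ acts as
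$$\mathcal S=\{x\in B(H_2):\delta^{12}(x)\in\mathcal A_1\odot\mathcal B\}.$$

We have $\Delta_2\mathcal O(G_1)\subset\mathcal B\odot\tilde{\mathcal B}$ and $\Delta_2\mathcal B\subset\mathcal B\odot\mathcal O(G_2)$. So (3.2) shows that $\mathcal S$ contains $Q^{21}\mathcal A_1$ and $Q^{22}\mathcal S$. Hence $\mathcal A_2\subset\mathcal S$.

Conversely, let $x\in\mathcal S$. By (3.2), $\delta^{22}(x)\in\mathcal S\odot F$ for a finite-dimensional subspace $F\subset\mathcal O(G_2)$, and applying the counit to the second leg returns $x$. Some finite sum $\sum_s\omega_s*\nu_s$, with $\omega_s\in M^{21}_*$ and $\nu_s\in M^{12}_*$, agrees with the counit on $F$. Then
$$x=\sum_sQ^{21}_{\omega_s}Q^{12}_{\nu_s}(x)\in\operatorname{span}Q^{21}\mathcal A_1.$$
Thus $\mathcal A_2=\mathcal S$. In particular, $Q^{12}\mathcal A_2\subset\mathcal A_1$ in this case. ∎

## 4. The compactness criterion

Let $N\subset B(E)$ be a von Neumann algebra in standard form. Call a unitary $Y\in B(H,H')\bar\otimes N$ *tame* if all normal slices of $Y(k\otimes1)Y^*$ are compact whenever $k\in\mathcal K(H)$. Equivalently,
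$$(1\otimes l)Y(k\otimes1)\text{ is compact for all }k\in\mathcal K(H),\ l\in\mathcal K(E).\tag{4.1}$$
Indeed, $T=v_\xi^*Y(k\otimes1)$ is compact if and only if $TT^*=v_\xi^*Y(kk^*\otimes1)Y^*v_\xi$ is compact, and the equivalence follows by linearity and continuity. For the regular representation, (4.1) is the definition of a regular quantum group [NT, §1.1].

**Lemma 4.1.** A norm-closed left ideal $I\subset B(H)$ whose elements have no common nonzero kernel vector contains $\mathcal K(H)$.

Consequently, let $\Phi:B(H)\to B(H')$ be a positive linear map. If $\Phi(s^*s)$ is compact for all $s$ in a set with trivial common kernel, then $\Phi(\mathcal K(H))\subset\mathcal K(H')$.

*Proof.* For $c\in I$ we have $\xi(c^*\eta)^*=\xi\eta^*c\in I$, and the vectors $c^*\eta$ are total in $H$. This proves the first claim.

For the second, the set $\{s:\Phi(s^*s)\text{ is compact}\}$ is a closed left ideal. This follows from $(s+t)^*(s+t)\le2s^*s+2t^*t$ and $s^*x^*xs\le\|x\|^2s^*s$, because a positive operator dominated by a compact one is compact. ∎

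**Lemma 4.2.** In a family, if $U^{ij}$ is tame, then $U^{ik}$ is tame for every $k$.

*Proof.* Fix normal states $\omega$ on $M^{ik}$ and $\nu$ on $M^{kj}$. For a finite-rank projection $e$ on $H_j$, put $y_e=Q^{kj}_\nu(e)\ge0$. By (3.2), the operator $Q^{ik}_\omega(y_e)=Q^{ij}_{\omega*\nu}(e)$ is compact. By normality $y_e\uparrow1$, so the operators $y_e^{1/2}$ have trivial common kernel. Apply Lemma 4.1 to $Q^{ik}_\omega$. ∎

*Proof of Theorem A(2).* The implication (a)⇒(c) follows from part (1).

(c)⇒(b). Put $r=(1+D'^2)^{-1/2}$. For $b\in\mathcal B$ and a normal state $\omega$,
$$Q^{22}_\omega(rb^*br)=r\,Q^{22}_\omega(b^*b)\,r\in r\overline{\mathcal B}r\subset\mathcal K(H_2).$$
The operators $br$ have trivial common kernel, since $\mathcal B$ is nondegenerate and $r$ is injective. By Lemma 4.1, $\tilde U$ is tame.

(b)⇒(a). By Lemma 4.2, both $U^{22}$ and $U^{21}$ are tame. Consider the $*$-algebras
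$$\mathcal C_j=\{x\in B(H_j):x(D_j+i)^{-1}\text{ and }x^*(D_j+i)^{-1}\text{ are compact}\}.$$
By (3.4) and tameness, $Q^{2j}\mathcal C_j\subset\mathcal C_2$ for $j=1,2$. Since $\mathcal A_1\subset\mathcal C_1$, we get $\mathcal A_2\subset\mathcal C_2$. ∎

**Lemma 4.3.** Multiples and subrepresentations of tame representations are tame. If $Y$ is a representation on a nonzero space and $Y\otimes Z$ is tame, then $Z$ is tame.

*Proof.* The first assertion is immediate from (4.1). For the second, let $E=L^2(G)$ and fix $k'\in\mathcal K(H_Z)$. The set
$$I=\{c\in B(H_Y\otimes E):c_{13}Z_{23}(1\otimes k'\otimes1)\text{ is compact}\}$$
is a closed left ideal. By tameness of $Y_{13}Z_{23}$, it contains all $(1\otimes l)Y(k\otimes1)$ with $k,l$ compact. These operators have trivial common kernel, so $I$ contains every $k\otimes l$ by Lemma 4.1. Thus $k\otimes\big((1\otimes l)Z(k'\otimes1)\big)$ is compact. Taking $k\neq0$ gives (4.1) for $Z$. ∎

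*Proof of Theorem B(1).* Let $V_i$ be the regular representation of $G_i$. If $V_2$ is tame, then $V_2\otimes\tilde U$ is tame by (F1). Hence $\tilde U$ is tame by Lemma 4.3.

Conversely, suppose that $U$ contains $V_1$ and that $\tilde U$ is tame. Then $\tilde V_1$ is tame. Write $V_2=\tilde Z$ for a representation $Z$ of $G_1$. By (F1), $V_1\otimes Z$ is a multiple of $V_1$. So $\tilde V_1\otimes V_2$ is a multiple of $\tilde V_1$, and is tame. By Lemma 4.3, $V_2$ is tame. ∎

**Example 4.4.** Give a Lie group $G_1$ a left-invariant metric. Left translation is a continuous action on the spectral triple
$$\big(C_c^\infty(G_1),\ L^2(G_1,\Lambda^*T^*G_1),\ d+d^*\big),$$
and the representation is a multiple of the regular one. The deformation is therefore a spectral triple if and only if $G_2$ is regular.

Now take the $ax+b$ group $G_1=\mathbb R^*\ltimes\mathbb R$. By [BGNT], it has a dual unitary cocycle whose deformed quantum group is the Baaj–Skandalis bicrossed product of two copies of $\mathbb R^*$ in $G_1$. The product of these two subgroups is a proper subset of $G_1$, so the bicrossed product is not regular [BSV, §3]. Thus the obstruction in Theorem A occurs for a classical Dirac operator and a cocycle on a Lie group.

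## 5. Continuous actions

*Proof of Theorem B(2).* Continuity of the action implies
$$[(1\otimes\mathcal K(E^{11}))\delta^{11}(A_1)]=A_1\otimes\mathcal K(E^{11}),\qquad[Q^{11}A_1]=A_1.\tag{5.1}$$
Write $\mathcal K=\mathcal K(E^{12})$. Put $S=[Q^{21}A_1]$ and
$$B=\{x\in B(H_2):(1\otimes\mathcal K)\delta^{12}(x)\text{ and }\delta^{12}(x)(1\otimes\mathcal K)\text{ lie in }A_1\otimes\mathcal K\}.$$
Then $B$ is a C\*-algebra and $Q^{12}B\subset A_1$.

We claim that $S\subset B$. Let $x=v_\xi^*\delta^{21}(a)v_\eta$ with $a\in A_1$, and let $l\in\mathcal K$. By (3.2) and (G3),
$$(1\otimes l)\delta^{12}(x)=(1\otimes T)\,(\delta^{11}(a)\otimes1)\,(1\otimes V^{21*}v_\eta),\qquad T=l\,v_\xi^*V^{21}.$$
The operator $T$ is compact, so it is a norm limit of operators $T(e\otimes1)$ with $e\in\mathcal K(E^{11})$. By (5.1), the right-hand side is then a norm limit of sums of operators
$$a'\otimes T(k\otimes1)V^{21*}v_\eta,\qquad a'\in A_1,\ k\in\mathcal K(E^{11}).$$
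These lie in $A_1\otimes\mathcal K$. Since $S$ is selfadjoint, the claim follows.

By (3.3),
$$Q^{22}B\subset[Q^{21}Q^{12}B]\subset S\subset B.\tag{5.2}$$
Hence $S\subset A_2\subset B$. By (3.3) and (5.1),
$$A_1=[Q^{12}S]\subset[Q^{12}A_2]\subset A_1.\tag{5.3}$$

The reverse deformation uses the same family with its indices exchanged, so it returns $H_1$, $D_1$ and $U$. Its algebra is the smallest $Q^{11}$-stable $*$-algebra containing $Q^{12}\mathcal A_2$. By (5.1) and (5.3), this algebra has closure $A_1$.

Finally, (3.3) and (5.2) give $S=[Q^{22}S]\subset[Q^{22}B]\subset S$. If $G_2$ is regular, (F3) shows that $S$ is a C\*-algebra on which $\delta^{22}$ is continuous. Then $A_2=S$ by the definition of $\mathcal A_2$. ∎

## 6. Metric structure

In both cases of Theorem C we have
$$Q^{12}\mathcal X_2\subset\mathcal X_1,\qquad Q^{21}\mathcal X_1\subset\mathcal X_2.$$
For continuous actions this follows from (3.4) and (5.3). In the algebraic case it follows from the proof of Theorem A(3).

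*Proof of Theorem C(1).* Suppose that (T) holds for $\mathcal X_1$, and let $x\in M_n(\mathcal X_2)$. For orthonormal vectors $\xi_1,\dots,\xi_m\in E^{12}$, put
$$y=\big(v_{\xi_s}^*\delta^{12}(x)v_{\xi_t}\big)_{s,t}\in M_{nm}(\mathcal X_1).\tag{6.1}$$
This is a compression of $\delta^{12}(x)$. By (3.4), $[D_1,y]$ and $P_\Lambda yP_\Lambda$ are the corresponding compressions of $\delta^{12}([D_2,x])$ and $\delta^{12}(P_\Lambda xP_\Lambda)$. Hence
$$\|y\|\le\varepsilon L(x)+C\|P_\Lambda xP_\Lambda\|.$$
The supremum of $\|y\|$ over all such compressions is $\|x\|$. This proves (T) for $\mathcal X_2$. The converse is symmetric.

For the second assertion we use the localization argument of [La]. Let $\mathcal E$ be the set of $x\in\mathcal X_2$ with $\|x\|\le1$ and $L(x)\le1$. Fix $h\in\mathcal X_2$ with $0\le h\le1$. For $x,x'\in\mathcal E$, (T) gives
$$\|h(x-x')h\|\le2\varepsilon(1+2L(h))+C\|P_\Lambda h(x-x')hP_\Lambda\|.$$
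Since $hP_\Lambda$ is compact, $P_\Lambda h\mathcal EhP_\Lambda$ is totally bounded. As $\varepsilon$ is arbitrary, $h\mathcal Eh$ is totally bounded.

Now let a net of states $\phi_s$ converge weak\* to a state $\phi$, and let $\eta>0$. Choose $h$ as above with $\phi(h)>1-\eta$. By Cauchy–Schwarz, every state $\psi$ with $\psi(h)>1-\eta$ satisfies $|\psi(x-hxh)|\le2\sqrt\eta$ on $\mathcal E$. Also $\phi_s\to\phi$ uniformly on $h\mathcal Eh$. Therefore $\limsup_s d(\phi_s,\phi)\le4\sqrt\eta$, and so $d(\phi_s,\phi)\to0$.

Conversely, convergence for $d$ implies weak\* convergence because $\mathcal X_2$ is dense in $A_2$. ∎

A compact triple $(\mathcal X,H,D)$ is a *matrix spectral metric space* ([K]; see [AK, §2]) if it satisfies the following two conditions.

* **(M1)** There is $R$ such that $\operatorname{dist}(x,M_n(\mathbb C))\le RL(x)$ for all $n$ and all $x\in M_n(\mathcal X)$.
* **(M2)** For every $\varepsilon>0$ there are a unital complete isometry $\iota$ and a finite-rank unital completely positive (ucp) map $\Phi$, from $\mathcal X$ to a common operator system, such that $\|\iota(x)-\Phi(x)\|\le\varepsilon L(x)$ for all $n$ and all $x\in M_n(\mathcal X)$.

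Under (M1), every state $\phi$ satisfies
$$\|x-\phi(x)\|\le2RL(x)\qquad(x\in M_n(\mathcal X)).\tag{6.2}$$

Finite-rank maps need not deform to finite-rank maps. The next proposition replaces (M2) by a condition that does deform.

**Proposition 6.1.** For a compact spectral triple satisfying (M1), condition (M2) is equivalent to the truncation property.

*Proof.* Let $\mathcal F$ be the space of functionals $\operatorname{Tr}(T\,\cdot\,)$ with $T=P_\Lambda TP_\Lambda$ for some $\Lambda$. It is norm dense in $B(H)_*$. Fix a state $\phi\in\mathcal F$.

**(M2) implies the truncation property.** We have $\|x\|\le\varepsilon L(x)+\|\Phi(x)\|$, and $\Phi$ is a finite sum of maps $f(\cdot)y$ with $f$ a bounded functional. So it suffices to find, for each bounded functional $f$ and each $\eta>0$, constants $C,\Lambda$ with
$$\|f(x)\|\le\eta L(x)+C\|P_\Lambda xP_\Lambda\|\qquad(x\in M_n(\mathcal X)).\tag{6.3}$$

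By (6.2) and (M2), the set $\{x\in\mathcal X:\phi(x)=0,\ L(x)\le1\}$ is totally bounded. By the Hahn–Banach and Goldstine theorems, $f$ is a pointwise limit of a bounded net in $\mathcal F$. So some $f'\in\mathcal F$ satisfies $|f-f'|\le\eta$ on this set. Adding a multiple of $\phi$ to $f'$, we may also assume that $f'(1)=f(1)$.

Then $|(f-f')(x)|\le\eta\|[D,x]\|$ on $\mathcal X$. Thus $f-f'$ is the composition of $x\mapsto[D,x]$ with a functional of norm at most $\eta$. The completely bounded norm of a functional equals its norm. Applying this fact to that functional and to $f'$ gives (6.3).

**The truncation property implies (M2).** We first derive an order-theoretic form of (T).

*Claim. For every $\beta>0$ there is $P'=P_{\Lambda'}$ such that the following holds for all $n$. If $y=y^*\in M_n(\mathcal X)$ satisfies $\|y\|\le1$, $L(y)\le1$ and $P'yP'\ge0$, then $y\ge-\beta$.*

Choose a smooth function $f$ equal to $1$ on $(-\infty,-\beta]$ and to $0$ on $[0,\infty)$. Choose polynomials $p_k\to f$ in $C^2[-2,2]$.

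There is $c>0$ with $L(p_k(y))\le c$ for all $k$ and all selfadjoint $y$ with $\|y\|,L(y)\le1$. To see this, take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Fourier inversion and the standard estimate $L(e^{isy})\le|s|L(y)$ bound $L(p_k(y))$ by a constant times $\int|s|\,|\widehat{\chi p_k}(s)|\,ds$. By Cauchy–Schwarz and Plancherel, this integral is controlled by the $C^2$-norm of $p_k$.

Take constants $C\ge1$ and $\Lambda$ in (T) for $\varepsilon=1/(4c)$, and put $P=P_\Lambda$. Then fix $p=p_k$ with $|p-f|\le1/(8C)$ on $[-1,1]$.

For $\Lambda'>\Lambda$, put $z=P'yP'$. We have
$$\|(1-P')y^jP\|\le\|Dy^jP\|/\Lambda'\le(j+\Lambda)/\Lambda'$$
and
$$(y^j-z^j)P=(1-P')y^jP+P'y\,(y^{j-1}-z^{j-1})P.$$
Hence $\|(y^j-z^j)P\|\le j(j+\Lambda)/\Lambda'$. We can therefore choose $\Lambda'$, independently of $n$ and $y$, so that $\|(p(y)-p(z))P\|\le1/(8C)$.

If $z\ge0$, then $\|p(z)\|\le1/(8C)$. Applying (T) to $p(y)$ gives
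$$\|p(y)\|\le\frac14+C\Big(\frac1{8C}+\frac1{8C}\Big)=\frac12.$$
But $|p(s)|\ge7/8$ for all $s\in[-1,1]$ with $s\le-\beta$. So $y\ge-\beta$, which proves the claim.

Now fix $t\in(0,1)$, put $b=(1+2R)/t$, and take $P'$ from the claim with $\beta=t/b$. Define
$$\Theta(x)=P'xP'\oplus\big(\phi(x)+it[D,x]\big)\oplus\big(\phi(x)-it[D,x]\big),$$
with values in $B(P'H)\oplus B(H)\oplus B(H)$. This map is unital and $*$-preserving. It is injective by (6.2).

Suppose that $y\in M_n(\mathcal X)$ and $\Theta(y)\ge0$. Then $y=y^*$ and $\phi(y)\ge0$. We show that $y+t\phi(y)\ge0$. After adding an arbitrarily small positive scalar to $y$ and conjugating by the scalar matrix $\phi(y)^{-1/2}$, we may assume that $\phi(y)=1$. Positivity of the last two summands gives $L(y)\le1/t\le b$, and (6.2) gives $\|y\|\le b$. The claim, applied to $y/b$, gives $y\ge-t$, as required.

Thus $\Theta(x)\mapsto(x+t\phi(x))/(1+t)$ is ucp on $\Theta(\mathcal X)$. By Arveson's theorem, it extends to a ucp map $\Psi$ from the whole direct sum to $B(H)$. Put
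$$\Phi(x)=\Psi\big(P'xP'\oplus\phi(x)1\oplus\phi(x)1\big).$$
This map is ucp and has finite rank. At every matrix level,
$$\|x-\Phi(x)\|\le\frac t{1+t}\|x-\phi(x)\|+tL(x)\le t(1+2R)L(x).$$
This proves (M2), with $\iota$ the inclusion of $\mathcal X$ in $B(H)$. ∎

*Proof of Theorem C(2).* By part (1), Proposition 6.1 and symmetry, it suffices to transfer (M1) from $\mathcal X_1$ to $\mathcal X_2$.

Let $h$ be the Haar state of $G_1$, let $\phi_0$ be a normal state on $B(H_1)$, and put $\phi=\phi_0\circ Q^{11}_h$. Then $\phi\circ Q^{11}_\omega=\omega(1)\phi$. For $x\in B(H_2)$, the element $z=(\phi\otimes\mathrm{id})\delta^{12}(x)$ satisfies
$$(\omega\otimes\nu)\Delta_1(z)=\phi\big(Q^{11}_\omega Q^{12}_\nu(x)\big)=\omega(1)\nu(z).$$
By (G2), $z$ is a scalar, which we call $\psi(x)$.

Let $x\in M_n(\mathcal X_2)$, and form the compression $y$ as in (6.1) from $x-\psi(x)$. Then $\phi(y)=0$, so (6.2) gives $\|y\|\le2RL(y)\le2RL(x)$. Taking the supremum gives $\|x-\psi(x)\|\le2RL(x)$. ∎

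**Corollary 6.2.** Let $D$ be a selfadjoint Dirac-type operator on a Hermitian bundle $S$ over a complete Riemannian manifold $X$. Suppose that the symmetry group of $(X,S,D)$ acts cocompactly on $X$. Deform $(C_c^\infty(X),L^2(S),D)$ using any continuous action of a locally compact quantum group and any Galois object with $G_2$ regular. The result is a spectral triple whose bounded-Lipschitz distance metrizes the weak\* topology on states.

*Proof.* By Theorems B and C, it suffices to verify (T) on $\operatorname{Lip}C_0(X)$. Fix $r>0$. By cocompactness there is $c>0$ such that every ball $B(p,r)$ supports a smooth section $\xi$ with $\|\xi\|=1$ and $\|D\xi\|\le c$. For $P=P_{4c}$ we have $\|(1-P)\xi\|\le1/4$.

Let $a\in M_n(\operatorname{Lip}C_0(X))$, and put $f=\langle v,a(\cdot)w\rangle$ for unit vectors $v,w\in\mathbb C^n$. The Lipschitz constant of $f$ is at most $L(a)$. Therefore
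$$|f(p)|\le rL(a)+|\langle\xi,f\xi\rangle|\le rL(a)+\|PaP\|+\tfrac12\|a\|.$$
Taking the supremum over $p,v,w$ gives $\|a\|\le2rL(a)+2\|PaP\|$. ∎

For a noncommutative example, the standard Podleś sphere with the Dąbrowski–Sitarz operator is a matrix spectral metric space [K]. By Theorem C(2), so are its deformations along all monoidal equivalences $SU_q(2)\sim O_F^+$, including those that do not come from cocycles.

## 7. Proof of Theorem D

We use Rieffel's criterion [R]: a compact triple is a spectral metric space if and only if $\{a:L(a)\le1\}$ is totally bounded modulo scalars. The Dirac operator below is of the type introduced by Christensen and Ivan [CI]. Projections with controlled commutators also drive the free group example of [AK].

**The triple.** For $k\ge1$, put
$$n_k=2^{4^k},\qquad\mu_k=n_k^{3/4},\qquad\Gamma_k=(\mathbb Z/n_k)^2,\qquad\Gamma=\bigoplus_k\Gamma_k.$$
For $g=(s_k,t_k)_k$ and $h=(s_k',t_k')_k$, define the bicharacter
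$$\sigma(g,h)=\prod_k\exp(2\pi i\,t_ks_k'/n_k).$$
Let $H=\ell^2(\Gamma)$, with basis $(e_h)$, and put
$$u_ge_h=\sigma(g,h)e_{g+h},\qquad\lambda_ge_h=e_{g+h}.$$
Then $u_gu_h=\sigma(g,h)u_{g+h}$.

Let $\ell(0)=0$. For $g\ne0$, let $\ell(g)=\mu_k$, where $k$ is the largest index with $g_k\neq0$. This is a proper length function. With $De_g=\ell(g)e_g$ and $\mathcal A=\operatorname{span}\{u_g\}$, we obtain a compact spectral triple $(\mathcal A,H,D)$.

**It is a spectral metric space.** The operators $u_g$ with $g\in\Gamma_1\oplus\dots\oplus\Gamma_k$ span a full matrix algebra of size $N_k=n_1\cdots n_k\le n_k^{4/3}$. Its normalized trace is $\tau=\langle e_0,\cdot\,e_0\rangle$.

Write $a\in\mathcal A$ as $a=\tau(a)+\sum_ka_k$, where $a_k$ lies in the span of the $u_g$ with $\ell(g)=\mu_k$. The sum $[D,a]e_0=\sum_k\mu_ka_ke_0$ is orthogonal, so $\mu_k\|a_ke_0\|\le L(a)$. Hence
$$\|a_k\|\le N_k^{1/2}\|a_ke_0\|\le n_k^{2/3-3/4}L(a)=n_k^{-1/12}L(a).$$
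These bounds are summable, and each $a_k$ lies in a fixed finite-dimensional space. Rieffel's criterion is therefore satisfied.

**A commutator estimate.** Let $v$ stand for either $u$ or $\lambda$. Let $w_g$, for $g\in\Gamma_k$, be unitaries on a Hilbert space $F$ such that $g\mapsto v_g\otimes w_g$ is a representation of $\Gamma_k$. Then
$$q=n_k^{-2}\sum_{g\in\Gamma_k}v_g\otimes w_g$$
is a projection. For $h\in\Gamma$, the projection $p_h=e_he_h^*\otimes1$ satisfies $p_hqp_h=n_k^{-2}p_h$. In particular $q\neq0,1$ and $\|qp_h\|=1/n_k$.

Both $q$ and $D\otimes1$ preserve each subspace $\ell^2(h+\Gamma_k)\otimes F$. On a coset of $\Gamma_k$, the function $\ell$ is either constant, or equal to $\mu_k$ except at a single point $h$. In the second case, $D\otimes1$ acts there as $\mu_k-(\mu_k-\ell(h))p_h$, with $0\le\ell(h)<\mu_k$. Therefore
$$\|[D\otimes1,q]\|\le2\mu_k/n_k=2n_k^{-1/4},\qquad\operatorname{dist}(q,\mathbb C)=\tfrac12.\tag{7.1}$$

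**The deformation.** The compact abelian group $G_1=\widehat\Gamma$ acts algebraically through $U=\sum_ge_ge_g^*\otimes\lambda_g$, since $\alpha(u_g)=u_g\otimes\lambda_g$.

Take the cocycle Galois object for which $M^{12}$ and $M^{21}$ are the group von Neumann algebras of $\Gamma$ twisted by $\bar\sigma$ and $\sigma$ respectively. The maps $\Delta_k$ are diagonal on the canonical generators. Then $U^{21}=\sum_ge_ge_g^*\otimes u_g$. Since $\sigma(g,h)u_{g+h}u_h^*=u_g$, we get
$$\delta^{21}(u_g)=\lambda_g\otimes u_g.$$
The deformed triple is thus $(\operatorname{span}\{\lambda_g\},H,D)$.

Apply (7.1) with $v=\lambda$ and $w=1$. The deformed algebra contains projections $q_k$ at distance $1/2$ from the scalars, with $L(q_k)\to0$. Its Lipschitz unit ball is therefore unbounded modulo scalars. This proves (1).

**The product.** The external product of $(\mathcal A,H,D)$ with itself has algebra $\mathcal A\odot\mathcal A$ and operator $D\otimes1\otimes\sigma_1+1\otimes D\otimes\sigma_2$, where $\sigma_1,\sigma_2$ are Pauli matrices.

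For $g=(s,t)\in\Gamma_k$, put $\check g=(s,-t)$. Then $\sigma(\check g,\check h)=\overline{\sigma(g,h)}$, so $g\mapsto u_g\otimes u_{\check g}$ is a representation. The projection
$$q_k=n_k^{-2}\sum_{g\in\Gamma_k}u_g\otimes u_{\check g}\in\mathcal A\odot\mathcal A$$
is invariant under the flip. Applying (7.1) in each leg gives $L(q_k)\le4n_k^{-1/4}\to0$, while $\operatorname{dist}(q_k,\mathbb C)=1/2$. Again the Lipschitz unit ball is unbounded modulo scalars. This proves (2). ∎

## References

[AK] A. Austad, D. Kyed, *Cartesian products of groups as quantum metric spaces*, arXiv:2611.18178.

[BC] S. Baaj, J. Crespo, *Équivalence monoïdale de groupes quantiques et K-théorie bivariante*, arXiv:1507.06808.

[BG] J. Bhowmick, D. Goswami, *Quantum group of orientation-preserving Riemannian isometries*, J. Funct. Anal. 257 (2009).

[BGNT] P. Bieliavsky, V. Gayral, S. Neshveyev, L. Tuset, *Quantization of subgroups of the affine group*, arXiv:1906.01889.

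[BRV] J. Bichon, A. De Rijdt, S. Vaes, *Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups*, Comm. Math. Phys. 262 (2006).

[BSV] S. Baaj, G. Skandalis, S. Vaes, *Non-semi-regular quantum groups coming from number theory*, Comm. Math. Phys. 235 (2003).

[CI] E. Christensen, C. Ivan, *Spectral triples for AF C\*-algebras and metrics on the Cantor set*, J. Operator Theory 56 (2006).

[CL] A. Connes, G. Landi, *Noncommutative manifolds, the instanton algebra and isospectral deformations*, Comm. Math. Phys. 221 (2001).

[CvS] A. Connes, W. van Suijlekom, *Spectral truncations in noncommutative geometry and operator systems*, Comm. Math. Phys. 383 (2021).

[DC1] K. De Commer, *Galois objects and cocycle twisting for locally compact quantum groups*, J. Operator Theory 66 (2011).

[DC2] K. De Commer, *Galois coactions for algebraic and locally compact quantum groups*, PhD thesis, KU Leuven, 2009.

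[DS] L. De Sadeleer, *Deformations of spectral triples and their quantum isometry groups via monoidal equivalences*, arXiv:1603.02931.

[GIV] V. Gayral, B. Iochum, J. C. Várilly, *Dixmier traces on noncompact isospectral deformations*, J. Funct. Anal. 237 (2006).

[GJ] D. Goswami, S. Joardar, *Quantum isometry groups of noncommutative manifolds obtained by deformation using dual unitary 2-cocycles*, SIGMA 10 (2014).

[K] J. Kaad, *External products of spectral metric spaces*, arXiv:2304.03979.

[KV] J. Kustermans, S. Vaes, *Locally compact quantum groups in the von Neumann algebraic setting*, Math. Scand. 92 (2003).

[La] F. Latrémolière, *Bounded-Lipschitz distances on the state space of a C\*-algebra*, Taiwanese J. Math. 11 (2007).

[Li] H. Li, *θ-deformations as compact quantum metric spaces*, Comm. Math. Phys. 256 (2005).

[NT] S. Neshveyev, L. Tuset, *Deformation of C\*-algebras by cocycles on locally compact quantum groups*, arXiv:1301.4897.

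[R] M. A. Rieffel, *Metrics on states from actions of compact groups*, Doc. Math. 3 (1998).

[V] S. Vaes, *The unitary implementation of a locally compact quantum group action*, J. Funct. Anal. 180 (2001).
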